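\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Limits of the van der Corput property]{On the limits of the van der Corput property of polynomial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P99; Secondary 11B30, 11N35, 42A05}
\keywords{S\'{a}rk\"{o}zy theorem, van der Corput property, positive definiteness, cubes, large sieve}

\begin{abstract}
We prove that a non-negative normed cosine polynomial with $K$ frequencies, all of them values of a fixed non-linear integer polynomial and at most $n$, has free coefficient $a_{0}\gg K^{-1/4}n^{-\varepsilon }$. In particular the van der Corput function of the cubes satisfies $\gamma (n)\gg n^{-1/12-\varepsilon }$. The exponent $1/4$ is best possible: we attain it for odd powers whenever $K$ is at most a small power of $n$. For sums of two squares we show that $\gamma (n)\gg n^{-2/5-\varepsilon }$.
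\end{abstract}

\maketitle

\section{Introduction}

A set $D$ of positive integers is called a \textit{Poincar\'{e}} set if every set of integers of positive upper density has two elements whose difference lies in $D$. The squares are the basic example, by the theorem of Furstenberg and S\'{a}rk\"{o}zy (\cite{Fu}, \cite{Sa}). The property is measured by $\alpha (n)$, the supremum of the upper densities of sets with no difference in $D\cap [1,n]$.

Kamae and Mend\`{e}s France \cite{KM} introduced the \textit{van der Corput} sets. These can be described as the sets $D$ which carry the spectrum of non-negative cosine polynomials with value $1$ at the origin and arbitrarily small free coefficient. The smallest free coefficient available with frequencies up to $n$ is denoted by $\gamma (n)$. Ruzsa \cite{Ru1} showed that $\alpha \leq \gamma $, and he and Montgomery \cite{Mo} asked for estimates of $\gamma $ for the classical examples.

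Slijep\v{c}evi\'{c} \cite{Sl} proved that $\gamma (n)=O((\log n)^{-1/3})$ for the squares, and treated odd polynomials together with Nin\v{c}evi\'{c} \cite{NS}. Much more is known today. For the squares, Fan and Lott \cite{FL2} showed that $\log (1/\gamma (n))$ has order $\sqrt{\log n\log \log n}$, while $\alpha (n)=O(n^{-c})$ by \cite{OA}. For several other sets $\gamma $ itself decays like a power of $n$. This was proved by Green \cite{Gr} for shifted primes, by Fan and Lott \cite{FL1} for sums of two squares (with exponent $1/8-\varepsilon $), and by Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} for cubes.

For such sets the problem of Ruzsa and Montgomery is now to find the exponent, and this requires lower bounds. The ones we know of come from congruences to the powers of a fixed modulus. For example, Ruzsa's construction \cite{Ru2} in base $7$ gives $\gamma (n)\gg n^{-0.146}$ for cubes, and a construction of Younis (see \cite{FL1}) gives $\gamma (n)\gg n^{-1/2}$ for sums of two squares.

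In this paper we exhibit a different obstruction, produced by many large primes acting together. It gives $\gamma (n)\gg n^{-1/(4k)-\varepsilon }$ for the values of any polynomial of degree $k\geq 2$, and so the exponent $1/12$ for cubes. In terms of the number of frequencies the bound is sharp. For sums of two squares we obtain the exponent $2/5$, so non-negative cosine polynomials can never show that the construction of Younis is optimal.

We do not determine the exponent of $\gamma $ for the full set of cubes or of sums of two squares, and we obtain nothing new for the squares or for the function $\alpha $.

The results are stated in Section 2. In Section 3 we deduce the lower bound from two propositions, which are proved in Sections 4 and 5. Section 6 contains the matching construction, and Section 7 treats quadratic forms. In Section 8 we give an application to positive definite functions vanishing on cubes.

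\section{Definitions and the main results}

Our notation follows \cite{Mo} and \cite{Sl}. Put $D_{n}=D\cap \{1,\dots ,n\}$, and let $\mathcal{T}(D_{n})$ consist of the polynomials
\begin{equation}
T(x)=a_{0}+\sum_{d\in D_{n}}a_{d}\cos (2\pi dx)  \label{r:cos}
\end{equation}
with real coefficients of either sign, such that $T(0)=1$ and $T\geq 0$ everywhere. Note that $a_{0}=\int_{0}^{1}T>0$. We define
\begin{equation*}
\gamma (n)=\inf_{T\in \mathcal{T}(D_{n})}a_{0},
\end{equation*}
and we write $\gamma (n,K)$ for the same infimum taken over those $T$ for which at most $K$ of the coefficients $a_{d}$, $d\in D_{n}$, are non-zero.

As usual $e(x)=\exp (2\pi ix)$, $\Vert x\Vert $ is the distance from $x$ to the nearest integer, $\tau $ is the divisor function, and $p$ is a prime. Statements containing $\varepsilon $ hold for every small $\varepsilon >0$. Implied constants may depend on $\varepsilon $ and on the polynomial or form defining $D$.

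\begin{theorem}
\label{t:lower}Let $h\in \mathbf{Z}[x]$ have degree $k\geq 2$, and let $D$ be the set of non-zero numbers $|h(m)|$, $m\in \mathbf{Z}$. Then for all $n,K\geq 1$,
\begin{equation*}
\gamma (n,K)\gg K^{-1/4}n^{-\varepsilon }.
\end{equation*}
In particular, $\gamma (n)\gg n^{-1/(4k)-\varepsilon }$.
\end{theorem}

The second claim follows from the first, as $|D_{n}|\ll n^{1/k}$. For linear $h$ there is no such bound, since Fej\'{e}r's kernel has $a_{0}=1/(K+1)$.

\begin{theorem}
\label{t:upper}Let $k\geq 3$ be odd and let $D$ be the set of positive $k$-th powers. There is $c=c(k)>0$ such that for $1\leq K\leq n^{c}$,
\begin{equation*}
\gamma (n,K)\ll K^{-1/4+\varepsilon }.
\end{equation*}
Consequently $\gamma (n,n^{\kappa })=n^{-\kappa /4+o(1)}$ for each fixed $0<\kappa \leq c$.
\end{theorem}

\begin{theorem}
\label{t:forms}Let $Q$ be an integral binary quadratic form whose discriminant is not a perfect square, and let $D$ be the set of non-zero numbers $|Q(x,y)|$, $x,y\in \mathbf{Z}$. Then $\gamma (n)\gg n^{-2/5-\varepsilon }$.
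\end{theorem}

We explain where the exponent $1/4$ comes from. The constructions in \cite{Sl}, \cite{NS} and \cite{FL2} give extra weight to frequencies divisible by $p$, in order to compensate for complete exponential sums of size $p^{-1/2}$. We show that every admissible polynomial has to do this. For a positive proportion of the primes, the frequencies divisible by $p$ must carry weight $\gg p^{-1/2}$, until $p$ is so large that the free coefficient takes over. This happens at $P\asymp a_{0}^{-2}$. A frequency has few prime factors of that size, so the coefficients have $\ell ^{1}$ norm at least about $a_{0}P$. On the other hand, positivity of $T$ forces their $\ell ^{2}$ norm to be at most about $a_{0}$. Hence $P$ is at most about $\sqrt{K}$.

It is natural to guess that $\gamma (n)=n^{-1/12+o(1)}$ for the cubes. To prove this by the method of Section 6 one would need, among other things, square-root cancellation on the minor arcs in the double sum of $e(d^{3}m^{3}x)$ over $d,m\asymp n^{1/6}$. This is far beyond Weyl's inequality.

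\section{Proof of the lower bound}

Let $h$ and $D$ be as in Theorem \ref{t:lower}. We need an upper bound and a lower bound for the coefficients in (\ref{r:cos}).

\begin{proposition}
\label{p:square}For every $T\in \mathcal{T}(D_{n})$,
\begin{equation*}
\Big(\sum_{d\in D_{n}}a_{d}^{2}\Big)^{1/2}\ll n^{\varepsilon }a_{0}.
\end{equation*}
\end{proposition}

\begin{proposition}
\label{p:local}There are a constant $c_{1}>0$ and a set of primes $\mathcal{P}$, both depending only on $h$, with the following properties. For all large $P$ the interval $(P,2P]$ contains $\gg P/\log P$ elements of $\mathcal{P}$. For all $p\in \mathcal{P}$, all $n$ and all $T\in \mathcal{T}(D_{n})$,
\begin{equation}
a_{0}+\sum_{d\in D_{n},\ p|d}a_{d}\geq c_{1}p^{-1/2}.  \label{r:local}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Let $T\in \mathcal{T}(D_{n})$ have at most $K$ non-zero coefficients $a_{d}$, and put $P=c_{1}^{2}/(8a_{0}^{2})$. If $P$ is bounded then $a_{0}\gg 1$, so we may assume that $P$ is large. For $p\in \mathcal{P}\cap (P,2P]$ we have $c_{1}p^{-1/2}\geq 2a_{0}$, and (\ref{r:local}) gives
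\begin{equation*}
\sum_{d\in D_{n},\ p|d}a_{d}\geq a_{0}.
\end{equation*}
Let $\omega (d)$ be the number of these primes which divide $d$, so that $\omega (d)\leq \log n/\log P$. Summing over $p$, and then using the Cauchy--Schwarz inequality and Proposition \ref{p:square}, we get
\begin{equation*}
\frac{a_{0}P}{\log P}\ll \sum_{d\in D_{n}}a_{d}\,\omega (d)\leq \frac{\log n}{\log P}\,K^{1/2}\Big(\sum_{d\in D_{n}}a_{d}^{2}\Big)^{1/2}\ll \frac{a_{0}K^{1/2}n^{2\varepsilon }}{\log P}.
\end{equation*}
Thus $a_{0}^{-2}\ll K^{1/2}n^{2\varepsilon }$, as required.
\end{proof}

\section{Mean square of the coefficients}

We prove Proposition \ref{p:square} by a classical argument for $\Lambda (4)$ sets, found in Rudin \cite{Rd}. All norms are taken on $[0,1]$.

\begin{lemma}
\label{l:four}If $F(x)=\sum_{d\in D_{n}}a_{d}e(dx)$ with real $a_{d}$, then $\Vert F\Vert _{4}\ll n^{\varepsilon }\Vert F\Vert _{2}$.
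\end{lemma}

\begin{proof}
We can split $F$ into two parts, one with frequencies in $h(\mathbf{Z})$ and the other with frequencies in $-h(\mathbf{Z})$. By symmetry it is enough to treat the first part.

Suppose $h(x)-h(y)=u\neq 0$. Then $t=x-y$ divides $u$. For each such $t$, the equation $h(y+t)-h(y)=u$ has degree $k-1\geq 1$ in $y$. So $u$ is a difference of two frequencies in at most $2(k-1)\tau (|u|)$ ways, which is $O(n^{\varepsilon })$ for $|u|\leq n$. Parseval's identity and the Cauchy--Schwarz inequality now give
\begin{equation*}
\Vert F\Vert _{4}^{4}=\Big(\sum_{d}a_{d}^{2}\Big)^{2}+\sum_{u\neq 0}\Big(\sum_{d-d^{\prime }=u}a_{d}a_{d^{\prime }}\Big)^{2}\ll n^{\varepsilon }\Big(\sum_{d}a_{d}^{2}\Big)^{2}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:square}]
Put $f=T-a_{0}=\operatorname{Re}F$. As $T$ is non-negative with mean $a_{0}$, we have $\Vert f\Vert _{1}\leq 2a_{0}$. Also $2\Vert f\Vert _{2}^{2}=\Vert F\Vert _{2}^{2}=\sum a_{d}^{2}$. By H\"{o}lder's inequality and Lemma \ref{l:four},
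\begin{equation*}
\Vert f\Vert _{2}^{3}\leq \Vert f\Vert _{1}\Vert f\Vert _{4}^{2}\ll a_{0}n^{\varepsilon }\Vert f\Vert _{2}^{2},
\end{equation*}
which is the claim.
\end{proof}

\section{Proof of Proposition \ref{p:local}}

We test $T$ against a positive definite function modulo $p$ which vanishes at the non-zero values of $\pm h$. This is the usual duality for the modular problem, which was studied for cubic residues by Matolcsi and Ruzsa \cite{MR}.

We may assume that the leading coefficient $b$ of $h$ is positive. Let $\mathcal{P}$ be the set of sufficiently large primes $p\equiv 1\pmod{2k}$ modulo which $b$ is a $k$-th power. These are the large primes which split completely in $\mathbf{Q}(e(1/2k),b^{1/k})$. By the prime ideal theorem, $\gg P/\log P$ of them lie in $(P,2P]$ when $P$ is large. For $p\in \mathcal{P}$ we put
\begin{equation*}
B=\{t\in \mathbf{F}_{p}:\ t\notin h(\mathbf{F}_{p}),\ -t\notin h(\mathbf{F}_{p})\}.
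\end{equation*}

\begin{lemma}
\label{l:weil}There are constants $c_{2},C>0$, depending only on $k$, such that for all $p\in \mathcal{P}$ we have $|B|\geq c_{2}p$ and
\begin{equation*}
\Big|\sum_{t\in B}e(at/p)\Big|\leq C\sqrt{p}\qquad (p\nmid a).
\end{equation*}
\end{lemma}

For $h(x)=x^{k}$ the set $B$ consists of the $k$-th power non-residues, and the lemma follows at once from the modulus of Gauss sums. In general we use Weil's theorem.

\begin{proof}
Let $L$ be the splitting field of $(h(x)-t)(h(x)+t)$ over $\mathbf{F}_{p}(t)$. Embed $\mathbf{F}_{p}(t)$ in $\mathbf{F}_{p}((s))$ by $t=s^{-k}$. With $x=y/s$, the equations $h(x)=\pm t$ become $s^{k}h(y/s)=\pm 1$, and modulo $s$ they read $by^{k}=\pm 1$. By the choice of $p$, each of these has $k$ distinct non-zero roots in $\mathbf{F}_{p}$. Hensel's lemma shows that all the $2k$ roots $x$ lie in $\mathbf{F}_{p}((s))$ and have a simple pole.

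Hence $L\subset \mathbf{F}_{p}((s))$, so the field of constants of $L$ is $\mathbf{F}_{p}$. The extension is Galois, with group $\Gamma \subset S_{k}\times S_{k}$. Let $\zeta \in \mathbf{F}_{p}$ be a primitive $k$-th root of unity. The substitution $s\mapsto \zeta s$ fixes $t$, and it multiplies the leading coefficient of each root by $\zeta ^{-1}\neq 1$. So the set $\Omega $ of elements of $\Gamma $ which fix none of the roots is not empty.

Apart from at most $2(k-1)$ values of $t\in \mathbf{F}_{p}$, both polynomials $h(x)\mp t$ are separable. For these $t$ the Frobenius class $\mathrm{Fr}_{t}\subset \Gamma $ is defined, and $t\in B$ if and only if $\mathrm{Fr}_{t}\subset \Omega $. Let $\psi $ be an irreducible character of $\Gamma $, let $a\in \mathbf{F}_{p}$, and suppose that $\psi \neq 1$ or $a\neq 0$. The Riemann hypothesis for Artin $L$-functions over function fields (\cite{We}; see also \cite{IK}, Chapter 11) gives
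\begin{equation}
\sum_{t}\psi (\mathrm{Fr}_{t})e(at/p)=O_{k}(\sqrt{p}).  \label{r:weil}
\end{equation}
Indeed, $\psi $ stays irreducible over $\overline{\mathbf{F}}_{p}$, because there is no extension of constants. It is ramified at $O_{k}(1)$ places, and tamely so because $p>k$. For $a\neq 0$ its twist by the additive character has all slopes equal to $1$ at infinity. In either case there is no geometrically trivial component, and the $L$-function is a polynomial of degree $O_{k}(1)$.

We now expand the indicator function of $\Omega $ in irreducible characters. The coefficients have modulus at most $1$, and that of the trivial character is $|\Omega |/|\Gamma |\geq (k!)^{-2}$. Both claims follow from (\ref{r:weil}), as $p$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Let $g=1_{B}+C\sqrt{p}\,1_{\{0\}}$ and $\widehat{g}(a)=\sum_{t}g(t)e(-at/p)$. Since $B=-B$, the function $\widehat{g}$ is real. By Lemma \ref{l:weil} it is non-negative, and $\widehat{g}(0)\geq c_{2}p$. Furthermore $g(d)=0$ for every $d\in D$ not divisible by $p$. By Fourier inversion,
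\begin{equation*}
g(0)\Big(a_{0}+\sum_{d\in D_{n},\ p|d}a_{d}\Big)=\frac{1}{p}\sum_{a=0}^{p-1}\widehat{g}(a)T(a/p)\geq \frac{\widehat{g}(0)}{p}T(0)\geq c_{2}.
\end{equation*}
As $0<g(0)\leq (C+1)\sqrt{p}$, we obtain (\ref{r:local}).
\end{proof}

\section{Construction of the trigonometric polynomial}

We now prove Theorem \ref{t:upper}, so $k\geq 3$ is odd. We first construct a polynomial whose coefficients have essentially the least $\ell ^{1}$ norm allowed by Section 3, and then keep a random sample of its terms.

\begin{proposition}
\label{p:constr}There is $C_{1}=C_{1}(k)$ such that for every sufficiently small $\delta >0$ there is a polynomial $U(x)=\sum_{m\geq 1}u_{m}\cos (2\pi m^{k}x)$, with frequencies at most $\delta ^{-C_{1}}$, for which
\begin{equation*}
U(0)=1+O(\delta ),\qquad \min_{x}U(x)\geq -O(\delta ^{1-\varepsilon }),\qquad \sum_{m}|u_{m}|\ll \delta ^{-1-\varepsilon }.
\end{equation*}
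\end{proposition}

The construction averages over dilations, as in \cite{Sl} and \cite{NS}. The weights are obtained by M\"{o}bius inversion of a multiplicative function, as in \cite{FL2}. For cubes a power saving is already known from \cite{FLMMR}; what we need in addition is the bound on $\sum |u_{m}|$.

For a rational $\xi =a/q$ put $G(\xi )=q^{-1}\sum_{m=1}^{q}e(\xi m^{k})$. This is real because $k$ is odd. Write $\xi =\sum_{p}\xi _{p}$ modulo $1$, where the denominator of $\xi _{p}$ is a power of $p$. The Chinese remainder theorem gives
\begin{equation}
G(d^{k}\xi )=\prod_{p}G(p^{kv_{p}(d)}\xi _{p}),  \label{r:crt}
\end{equation}
where $v_{p}(d)$ is the exponent of $p$ in $d$. By Lemmas 4.3 and 4.4 of \cite{Va}, together with the trivial bound when $p|k$ and $l\leq k$,
\begin{equation}
|G(a/p^{l})|\leq kp^{-i-1/2}\qquad (p\nmid a,\ i\geq 0,\ ik<l\leq (i+1)k).  \label{r:gauss}
\end{equation}

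Let $\beta $ be the completely multiplicative function with
\begin{equation*}
\beta (p)=\frac{k\sqrt{p}+1}{k\sqrt{p}+p}.
\end{equation*}
This value is chosen so that
\begin{equation}
k\sqrt{p}\,(1-\beta (p))=p\beta (p)-1>0.  \label{r:beta}
\end{equation}
We have $\beta (p)<1$ and $\beta (p)\leq (k+1)p^{-1/2}$. Hence $\beta (r)\leq r^{-\sigma }$ for all $r$ and some $\sigma =\sigma (k)>0$.

\begin{lemma}
\label{l:pos}Let $\xi =a/q$ and $H(r)=\sum_{d|r}\mu (r/d)G(d^{k}\xi )$, where $\mu $ is the M\"{o}bius function. Then $|H(r)|\leq \tau (r)$, $H(r)=0$ unless $r|q$, and
\begin{equation*}
\sum_{r}\beta (r)H(r)\geq 0.
\end{equation*}
\end{lemma}

\begin{proof}
The first claim holds because $|G|\leq 1$. By (\ref{r:crt}), $H(r)=\prod_{p}H_{p}(v_{p}(r))$, where $H_{p}(0)=G(\xi _{p})$ and
\begin{equation*}
H_{p}(j)=G(p^{kj}\xi _{p})-G(p^{k(j-1)}\xi _{p})\qquad (j\geq 1).
\end{equation*}
Let $p^{l}$ be the reduced denominator of $\xi _{p}$, and $J=\lceil l/k\rceil $. Then $H_{p}(j)=0$ for $j>J$, which gives the second claim.

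The sum over $r$ is therefore a finite product over primes. Writing $\beta $ for $\beta (p)$, the factor at $p$ is
\begin{equation*}
\sum_{j=0}^{J}\beta ^{j}H_{p}(j)=\beta ^{J}+(1-\beta )\sum_{j=0}^{J-1}\beta ^{j}G(p^{kj}\xi _{p}).
\end{equation*}
We apply (\ref{r:gauss}) with $i=J-1-j$ and sum the geometric series. The factor is then at least
\begin{equation*}
\beta ^{J}\Big(1-\frac{k\sqrt{p}\,(1-\beta )}{p\beta -1}\Big),
\end{equation*}
which is zero by (\ref{r:beta}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:constr}]
Let $E=\{r:\beta (r)\geq \delta \}$. This set contains all divisors of its elements, and these are at most $\delta ^{-1/\sigma }$. Moreover
\begin{equation}
\sum_{r\in E}\beta (r)\tau (r)\leq \delta ^{-1-\varepsilon }\prod_{p}\big(1-\beta (p)^{2+\varepsilon }\big)^{-2}\ll \delta ^{-1-\varepsilon }.  \label{r:mass}
\end{equation}

Put $w(t)=2kt^{k-1}(1-t^{k})$. The substitution $s=t^{k}$ shows that
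\begin{equation*}
I(y)=\int_{0}^{1}w(t)\cos (2\pi yt^{k})\,dt=\Big(\frac{\sin \pi y}{\pi y}\Big)^{2},
\end{equation*}
so $0\leq I(y)\leq I(0)=1$. For a parameter $X\geq \delta ^{-1/\sigma }$, fixed below, we define
\begin{eqnarray*}
S_{d}(x) &=&\frac{d}{X}\sum_{1\leq m\leq X/d}w(dm/X)\cos (2\pi d^{k}m^{k}x), \\
U(x) &=&\sum_{r\in E}\beta (r)\sum_{d|r}\mu (r/d)S_{d}(x).
\end{eqnarray*}
The frequencies of $U$ are $k$-th powers not exceeding $X^{k}$. The coefficients of each $S_{d}$ have $\ell ^{1}$ norm $O(1)$, so (\ref{r:mass}) gives the bound for $\sum |u_{m}|$.

Fix $x$. If $|S_{d}(x)|\leq \delta ^{3}$ for all $d\in E$, then $U(x)=O(\delta )$ by (\ref{r:mass}). Otherwise, by partial summation, there are $d\in E$ and $M\leq X/d$ such that
\begin{equation*}
\Big|\sum_{m\leq M}e(d^{k}m^{k}x)\Big|\geq \delta ^{4}X/d,
\end{equation*}
and in particular $M\geq \delta ^{4}X/d$. We use Weyl's inequality in the following form (\cite{GT}, Section 4). There is $A_{0}=A_{0}(k)$ such that if $|\sum_{m\leq M}e(\theta m^{k})|\geq \eta M$ and $0<\eta \leq 1/2$, then $\Vert q_{0}\theta \Vert \leq \eta ^{-A_{0}}M^{-k}$ for some $1\leq q_{0}\leq \eta ^{-A_{0}}$. Taking $\eta =\delta ^{4}$, $\theta =d^{k}x$ and $q=q_{0}d^{k}$, we can write
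\begin{equation}
x=\frac{a}{q}+\frac{y}{X^{k}},\qquad q\leq \delta ^{-A},\quad |y|\leq \delta ^{-A},  \label{r:major}
\end{equation}
where $A=4A_{0}+4k+k/\sigma $ does not depend on $X$. We now fix $X=\delta ^{-2A-1/\sigma -3}$.

Suppose that (\ref{r:major}) holds. The function $w(t)e(yt^{k})$ has total variation $O(1+|y|)$ on $[0,1]$. Splitting the sum over $m$ into classes modulo $q$ and comparing each class with the integral, we get for all $d\in E$
\begin{equation*}
S_{d}(x)=G(d^{k}a/q)I(y)+O\big(qd(1+|y|)/X\big)=G(d^{k}a/q)I(y)+O(\delta ^{3}).
\end{equation*}
Together with (\ref{r:mass}), this gives
\begin{equation*}
U(x)=I(y)\sum_{r\in E}\beta (r)H(r)+O(\delta ).
\end{equation*}
By Lemma \ref{l:pos} the sum over all $r$ is non-negative, and the terms with $r\notin E$ contribute at most $\delta \tau (q)^{2}\ll \delta ^{1-\varepsilon }$ in absolute value. This proves the lower bound for $U$. Finally, for $x=0$ we may take $q=1$ and $y=0$, which gives $U(0)=1+O(\delta )$.
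\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
For bounded $K$ we take $T=1$, so assume that $K$ is a large integer. Let $U$ be given by Proposition \ref{p:constr} with $\delta =K^{-1/(4+3\varepsilon )}$. Its frequencies are at most $K^{C_{1}/4}$, and this is at most $n$ if $c=4/C_{1}$.

Put $W=\sum |u_{m}|$. Choose $m_{1},\dots ,m_{K}$ independently, each equal to $m$ with probability $|u_{m}|/W$, and set
\begin{equation*}
V(x)=\frac{W}{K}\sum_{j=1}^{K}\operatorname{sgn}(u_{m_{j}})\cos (2\pi m_{j}^{k}x).
\end{equation*}
The expectation of $V(x)$ is $U(x)$. By Hoeffding's inequality, for each $x$ the probability that $|V(x)-U(x)|>\delta $ is at most $2\exp (-K\delta ^{2}/(2W^{2}))$. Here $K\delta ^{2}/W^{2}\gg \delta ^{-\varepsilon }$.

The derivative of $V-U$ is at most $4\pi W\delta ^{-C_{1}}$ in absolute value, so it is enough to control $V-U$ at $\delta ^{-O(1)}$ equally spaced points. Hence for some choice of the $m_{j}$ we have $|V-U|\leq 2\delta $ everywhere. Then $V(0)\geq 1/2$, and $V+\lambda \geq 0$ for some $0<\lambda \ll \delta ^{1-\varepsilon }$. The polynomial
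\begin{equation*}
T=\frac{V+\lambda }{V(0)+\lambda }
\end{equation*}
belongs to $\mathcal{T}(D_{n})$ and has at most $K$ non-zero frequencies. Its free coefficient is at most $2\lambda \ll K^{-1/4+\varepsilon }$. The last claim of the theorem follows by combining this with Theorem \ref{t:lower}.
\end{proof}

\section{Values of binary quadratic forms}

The values of a quadratic form are too dense for Lemma \ref{l:four} to hold. We replace it by the large sieve with square moduli. Baier and Zhao \cite{BZ} proved that if $S(x)=\sum_{j=0}^{n}z_{j}e(jx)$ and $n,P\geq 1$, then
\begin{equation}
\sum_{q\leq P}\sum_{\substack{ a=1 \\ (a,q)=1}}^{q^{2}}\Big|S\Big(\frac{a}{q^{2}}\Big)\Big|^{2}\ll (nP)^{\varepsilon }\big(P^{3}+n+\min \{n\sqrt{P},\sqrt{n}P^{2}\}\big)\sum_{j}|z_{j}|^{2}.  \label{r:sieve}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:forms}]
Let $p$ be an odd prime modulo which the discriminant of $Q$ is a quadratic non-residue. If $p$ divides $Q(x,y)$ then it divides both $x$ and $y$. So every element of $D$ divisible by $p$ is divisible by $p^{2}$. For $T\in \mathcal{T}(D_{n})$ and $j=1,2$ we put
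\begin{equation*}
R_{j}=\sum_{a=1}^{p^{j}}T(a/p^{j})=p^{j}\Big(a_{0}+\sum_{d\in D_{n},\ p^{j}|d}a_{d}\Big).
\end{equation*}
Then $R_{2}=pR_{1}$ and $R_{1}\geq T(0)=1$. Therefore
\begin{equation}
\sum_{\substack{ a=1 \\ p\nmid a}}^{p^{2}}T(a/p^{2})=R_{2}-R_{1}\geq p-1.  \label{r:prim}
\end{equation}

By the Fej\'{e}r--Riesz theorem, $T=|S|^{2}$ for some $S$ as above, and then $\sum |z_{j}|^{2}=a_{0}$. We sum (\ref{r:prim}) over the admissible primes $p\leq P$, which have density $1/2$ among all primes. For large $P$, (\ref{r:sieve}) gives
\begin{equation*}
P^{2}/\log P\ll (nP)^{\varepsilon }\big(P^{3}+n\sqrt{P}\big)a_{0}.
\end{equation*}
The choice $P=n^{2/5}$ completes the proof for large $n$, and hence for all $n$, as $\gamma $ is non-increasing.
\end{proof}

Zhao \cite{Zh} conjectured that (\ref{r:sieve}) holds without the term containing the minimum. Under this conjecture the choice $P=n^{1/3}$ gives $\gamma (n)\gg n^{-1/3-\varepsilon }$.

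\section{Positive definite functions vanishing on cubes}

Following \cite{Sl}, we define the density of a non-zero positive definite function $f$ on $\mathbf{Z}/n\mathbf{Z}$ as $\rho (f)=\widehat{f}(0)/(nf(0))$. For $f=1_{A}\ast 1_{-A}$ this is $|A|/n$. As shown there for squares, an upper bound for $\gamma $ prevents a function of large density from vanishing on $D$. Theorem \ref{t:lower} gives a result in the opposite direction.

\begin{corollary}
\label{c:pd}For every $n\geq 2$ there is a non-zero positive definite function $f$ on $\mathbf{Z}/n\mathbf{Z}$ which vanishes at $\pm m^{3}$ whenever $0<m^{3}<n/2$, and which has density $\rho (f)\gg n^{-1/12-\varepsilon }$.
\end{corollary}

\begin{proof}
Let $D$ be the set of cubes and $M=\lfloor n/2\rfloor $. By the duality theorem of Ruzsa and Montgomery (see \cite{Mo}, Chapter 2), $\gamma (M)$ is the supremum of $\nu (\{0\})$ over the probability measures $\nu $ on $\mathbf{R}/\mathbf{Z}$ whose Fourier coefficients $\widehat{\nu }(l)=\int e(-lx)\,d\nu (x)$ vanish for $|l|\in D_{M}$. Choose such a measure with $\nu (\{0\})\geq \gamma (M)/2$, and put
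\begin{equation*}
f(j)=\sum_{|l|<M,\ l\equiv j\ (\mathrm{mod}\ n)}\Big(1-\frac{|l|}{M}\Big)\widehat{\nu }(l).
\end{equation*}
Then $f(0)=1$, and $f$ vanishes at the required points. Let $\Delta (x)=\sum_{|l|<M}(1-|l|/M)e(lx)$ be Fej\'{e}r's kernel. We have
\begin{equation*}
\widehat{f}(a)=\int \Delta (x+a/n)\,d\nu (x)\geq 0,\qquad \widehat{f}(0)\geq M\nu (\{0\}).
\end{equation*}
So $f$ is positive definite, and $\rho (f)\gg \gamma (M)\gg n^{-1/12-\varepsilon }$ by Theorem \ref{t:lower}.
\end{proof}

Thus, to show that sets without cube differences have density $O(n^{-c})$ for some $c>1/12$, one has to use more about $1_{A}\ast 1_{-A}$ than its positive definiteness and its vanishing on the cubes. By the same argument, this also applies to sums of two squares with $c>2/5$.

\begin{thebibliography}{99}
\bibitem{BZ} S. Baier and L. Zhao, \textit{An improvement for the large sieve for square moduli}, J. Number Theory 128 (2008), 154--174.

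\bibitem{FL1} S. Fan and A. Lott, \textit{The van der Corput property for sums of two squares}, arXiv:2606.29185.

\bibitem{FL2} S. Fan and A. Lott, \textit{The optimal van der Corput property for squares}, arXiv:2610.07765.

\bibitem{FLMMR} S. Fan, A. Lott, \'{A}. Magyar, M. Matolcsi and I. Z. Ruzsa, \textit{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Fu} H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a theorem of Szemer\'{e}di on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{Gr} B. Green, \textit{On S\'{a}rk\"{o}zy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024).

\bibitem{GT} B. Green and T. Tao, \textit{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540.

\bibitem{IK} H. Iwaniec and E. Kowalski, \textit{Analytic Number Theory}, Amer. Math. Soc., 2004.

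\bibitem{KM} T. Kamae and M. Mend\`{e}s France, \textit{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, \textit{Difference sets and positive exponential sums II: cubic residues}, Proc. Steklov Inst. Math. 314 (2021).

\bibitem{Mo} H. L. Montgomery, \textit{Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.

\bibitem{NS} M. Nin\v{c}evi\'{c} and S. Slijep\v{c}evi\'{c}, \textit{Positive exponential sums and odd polynomials}, Rad Hrvat. Akad. Znan. Umjet. Mat. Znan. 18 (2014).

\bibitem{OA} OpenAI, \textit{A power saving for square-difference-free sets}, preprint, 2026, github.com/openai/math.

\bibitem{Rd} W. Rudin, \textit{Trigonometric series with gaps}, J. Math. Mech. 9 (1960), 203--227.

\bibitem{Ru1} I. Z. Ruzsa, \textit{Connections between the uniform distribution of a sequence and its differences}, in: Topics in Classical Number Theory (Budapest, 1981), North-Holland, 1984, 1419--1443.

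\bibitem{Ru2} I. Z. Ruzsa, \textit{Difference sets without squares}, Period. Math. Hungar. 15 (1984), 205--209.

\bibitem{Sa} A. S\'{a}rk\"{o}zy, \textit{On difference sets of sequences of integers I}, Acta Math. Acad. Sci. Hungar. 31 (1978), 125--149.

\bibitem{Sl} S. Slijep\v{c}evi\'{c}, \textit{On van der Corput property of squares}, Glas. Mat. 45 (2010).

\bibitem{Va} R. C. Vaughan, \textit{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{We} A. Weil, \textit{Sur les courbes alg\'{e}briques et les vari\'{e}t\'{e}s qui s'en d\'{e}duisent}, Hermann, 1948.

\bibitem{Zh} L. Zhao, \textit{Large sieve inequality with characters to square moduli}, Acta Arith. 112 (2004), 297--308.
\end{thebibliography}

\end{document}
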